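# Optimal Breadth with Optimal Mistake Bounds for Language Generation in the Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg and Mullainathan proved that membership queries suffice to generate in the limit from any countable collection of languages. We show that the same queries suffice for optimal breadth. The generator can attain lower density 1/2, or 1−1/e with randomization, in countably many orders at once. With unrestricted access to the collection, optimal breadth and optimal mistake bounds can be attained together. Density 1/2 is compatible with (1+o(1)) log₂ i mistakes on the i-th language, and expected density 1−1/e with (1+o(1)) ln i expected mistakes. Mistake bounds do limit breadth in windows of logarithmic length, and we determine that limit exactly.

## 1. Model and previous results

Strings are identified with ℕ = {1,2,…}. A *collection* is a list $L_1,L_2,\dots$ of infinite subsets of ℕ. An adversary chooses a target $K=L_z$ and enumerates it as $x_1,x_2,\dots$. Put $S_t=\{x_1,\dots,x_t\}$. The examples are distinct unless stated otherwise.

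In round $t$ the generator outputs $a_t\notin S_{t-1}$ and then sees $x_t$. It receives no feedback. A round with $a_t\notin K$ is a *mistake*.

- The generator *generates in the limit* if it always makes finitely many mistakes.
- It has *mistake bound* $M$ if it makes at most $M(i)$ mistakes on every enumeration of $L_i$.
- A *membership algorithm* accesses the collection only through queries "is $x\in L_i$?".

As in [KPR], the generator moves first. To recover the order of play of [KM], discard $a_1$. This adds no mistakes and loses at most one output.

Let $D=\{a_1,a_2,\dots\}$. Each string in $D\cap K$ was generated before it was shown. An *order* $\sigma$ is a listing of ℕ without repetition. The *window* $K^\sigma[s,\ell]$ consists of the elements of $K$ of ranks $s,\dots,s+\ell-1$ in this order. For $f:\mathbb N\to\mathbb N$, the *$f$-window density* of [KW3] is
$$d_f^\sigma=\liminf_{\ell\to\infty}\ \min_{s\le f(\ell)}\frac{|D\cap K^\sigma[s,\ell]|}{\ell}.$$
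The case $f\equiv1$ is the *lower density*.

The best previous results fall into three groups.

1. **Generation.** Kleinberg and Mullainathan [KM] give a membership algorithm that generates in the limit from every collection. Its lower density can be zero.

2. **Breadth.** Kleinberg and Wei obtained lower density 1/8 [KW1] and then the optimal deterministic value 1/2 [KW2]. Cai, Li, Shen, Wang and Zhang [CLSWZ] obtained the optimal randomized value 1−1/e against oblivious adversaries. They also attained both values in finitely many orders at once. Lower Banach density, which corresponds to $f\equiv\infty$, can be forced to zero [KW3], and its optimal value is characterized in [KW4]. These generators use more than membership queries, for example inclusion tests between languages. Their validity guarantee is only eventual.

3. **Mistakes.** Kleinberg, Peale and Reingold [KPR] prove a mistake bound $O(\log i)$. With suitable parameters their general theorem gives $(1+o(1))\log_2 i$. They also show that $N$ languages can force $\lfloor\log_2N\rfloor$ mistakes. Uniform and finite-horizon mistake bounds are characterized in [LRT]. These results give no breadth guarantee.

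I know of no earlier result that obtains positive lower density for all collections from membership queries alone. Nor do I know of one that obtains it together with a mistake bound.

## 2. New results

Write $\log$ for $\log_2$, and let $H$ be the binary entropy function. Define
$$I(\theta)=1-H(\theta)\quad(0\le\theta\le\tfrac12),\qquad I(\theta)=0\quad(\theta\ge\tfrac12).$$
With $h=\lfloor\log i\rfloor$, put $\pi_i=2^{-h}/((h+1)(h+2))$. Then
$$\sum_i\pi_i=1,\qquad 1/\pi_i\le i(\log i+2)^2.$$

We measure breadth by a *test system*. This is a list of arbitrary nonempty finite sets $A_1,A_2,\dots$ with positive rational weights $p_k$ summing to 1. The tests may depend on the collection. For instance, they may be all windows of all the $L_i$.

Membership algorithms must be able to compute the weights, the tests (as explicit lists), and any orders under consideration. They may use membership queries to do so.

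**Theorem 1 (strengthening the main theorem of [KM]).** There is a deterministic membership algorithm with the following property. For every collection, every test system and every enumeration of a target $K$, with repetitions allowed, it generates in the limit and never repeats an output. Moreover, every test $A_k\subseteq K$ satisfies
$$|A_k|\cdot I\!\left(\frac{|D\cap A_k|}{|A_k|}\right)\le\log\frac4{p_k}.\tag{1}$$

Since $I(\theta)\ge2(\frac12-\theta)^2$ for $\theta\le\frac12$, inequality (1) implies
$$|D\cap A_k|\ge\tfrac12|A_k|-\sqrt{\tfrac12|A_k|\log(4/p_k)}.$$

**Theorem 2 (breadth costs no extra mistakes).** Let $M:\mathbb N\to\mathbb Z_{\ge0}$ and $\delta=1-\sum_i2^{-M(i)-1}$.

- **(a)** If $\delta>0$, then every collection and test system admit a deterministic generator that has mistake bound $M$ and satisfies (1) with right side $\log\frac2{\delta p_k}$.
- **(b)** If $\delta<0$, then some collection admits no deterministic generator with mistake bound $M$, even with no breadth requirement.

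For example, $M(i)=\lceil\log(1/\pi_i)\rceil$ has $\delta\ge1/2$. Thus (1) is compatible with at most $\log i+2\log(\log i+2)+1$ mistakes.

For $\gamma\in[0,1]$, let $\theta(\gamma)\in[0,\frac12]$ be the solution of $I(\theta)=\gamma$.

**Theorem 3 (the exact local breadth of mistake-bounded generation).**

- **(a)** Given countably many orders, there is a test system for which the generators of Theorems 1 and 2(a) achieve $d_f^\sigma\ge\theta(\gamma)$. This holds simultaneously for all these orders, all $\gamma\in[0,1]$, and all $f$ with $f(\ell)\le2^{(\gamma+o(1))\ell}$. In particular, the lower density is at least 1/2 in every one of the orders.
- **(b)** Let $\gamma\in(0,1]$ and $f(\ell)=\lfloor2^{\gamma\ell}\rfloor$. There is a collection on which every deterministic generator with a polynomial mistake bound can be forced to have $d_f^\sigma\le\theta(\gamma)$, where $\sigma$ is the natural order.

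So the leading coefficient 1 of $\log(1/p_k)$ in Theorem 2(a) is optimal. The curve $\theta(\gamma)$ is the one in the Erdős–Rényi law for the sparsest window of a sequence of fair coin tosses [ER].

**Theorem 4 (randomized generators).** Suppose the enumeration is fixed independently of the generator's coins.

- **(a)** Every collection and test system admit a randomized generator that makes at most $\ln i+2\ln(\log i+2)+2$ expected mistakes on $L_i$ and, for every test $A_k\subseteq K$, satisfies
$$\mathbb E|D\cap A_k|\ge(1-1/e)|A_k|-5\sqrt{|A_k|\,\lceil\log(4/p_k)\rceil}.$$
- **(b)** Given countably many orders, there is a randomized membership algorithm that never repeats an output and always generates in the limit. Almost surely, it has lower density at least $1-1/e$ in all the orders.
- **(c)** In (a), neither the coefficient of $\ln i$ nor the constant $1-1/e$ can be improved, even separately.

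Section 6 shows that Theorems 1 and 2 cannot be merged. A deterministic mistake bound valid for all collections is impossible with membership queries alone. It is also impossible if outputs may not repeat. Both [KM] and [KPR] allow repeated outputs.

We make no claim about running time. The breadth guarantee in Theorem 4(a) is in expectation, and the almost-sure guarantee in 4(b) comes without a mistake bound.

**Method and credit.** We put validity and breadth into one potential function. Languages carry the doubling weights of [KPR], which that paper adapts from Joshi et al. Tests carry Erdős–Selfridge weights [ES], in the $(1\pm\eta)$ form used for discrepancy games [AKSS]. The generator takes the move that is best for the total weight. The adversary's next example was also available to the generator, and this keeps the total bounded.

The randomized proof adds the perturbed Ranking rule from online matching [KVV, AGKM], with a leave-one-out analysis in the style of [DJK]. Ranking was first applied to dense generation, on finite blocks, in [CLSWZ].

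## 3. The deterministic generator

### 3.1 The process

Fix $\delta\in(0,1)$. Give the languages positive initial weights $u_i^0$ with sum $1-\delta$. Give the tests initial weights $v_k^0=\delta p_k/2$ and rates $\eta_k\in[0,1]$, to be chosen below. Write $u_i,v_k$ for the current weights and
$$\Phi=\sum_iu_i+\sum_kv_k.$$
Initially $\Phi=1-\delta/2$.

In round $t$, choose the least $N=N_t$ such that $\sum_{j>N}(u_j^0+v_j^0)\le\delta6^{-t}/4$. Define the *risk* and the *reward* of a string by
$$q(x)=\sum_{i\le N}u_i\,\mathbf 1[x\notin L_i],\qquad r(x)=\sum_{k\le N}\eta_kv_k\,\mathbf 1[x\in A_k].$$

The process maintains a set $C$ of *claimed* strings, initially empty. It has two versions, P and F, which differ only in the default move. The available moves are these.

- **Claim $x$**, where $x\notin S_{t-1}\cup C$ and $r(x)>0$. This plays $x$ and adds it to $C$. Its score is $r(x)-q(x)$.
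- **Default in version P.** Pass, playing nothing. The score is 0.
- **Default in version F.** Play the least $b\notin S_{t-1}$ minimizing $q$, and leave $C$ unchanged. The score is $-q(b)$.

The minimum exists because $q$ takes finitely many values. There are finitely many moves because $r$ has finite support. In both versions,
$$\text{score of the default}\ \ge\ -q(x)\qquad\text{for every }x\notin S_{t-1}.\tag{2}$$

The process makes a move of maximum score. Ties go to the default, and then to the smallest string. After $x_t$ is revealed, define three indicators:

- $\mu_i=1$ if a string outside $L_i$ was played in this round;
- $\alpha_k=1$ if a string of $A_k$ was claimed in this round;
- $\beta_k=1$ if $x_t\in A_k\setminus C$, where $C$ includes this round's claim.

Update all weights, including those of index above $N$, by
$$u_i\leftarrow u_i(1+\mu_i)\mathbf 1[x_t\in L_i],\qquad v_k\leftarrow v_k(1-\eta_k\alpha_k)(1+\eta_k\beta_k).\tag{3}$$

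**Lemma 5.** In both versions, on any sequence of distinct examples, $\Phi<1$ at all times.

*Proof.* In one round, $u_i$ increases by at most $u_i(\mu_i-\mathbf 1[x_t\notin L_i])$, and $v_k$ increases by at most $\eta_kv_k(\beta_k-\alpha_k)$. Let $V$ be the score of the move made. Summing over indices at most $N$, these weights increase by at most
$$-V+\big(r(x_t)\mathbf 1[x_t\notin C]-q(x_t)\big).$$
If $x_t\notin C$ and $r(x_t)>0$, the bracket is the score of a claim that was available. Otherwise the bracket equals $-q(x_t)$, and (2) applies. In either case it is at most $V$. So the total of these weights does not increase.

No weight is multiplied by more than 3 in a round. Hence the weights of index above $N_t$ increase in round $t$ by at most $3^t\cdot\delta6^{-t}/4=\delta2^{-t}/4$ in total. Summing over $t$ gives $\Phi\le1-\delta/4$. ∎

**Lemma 6.** The rates can be chosen so that, on every enumeration of $K=L_z$:

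1. fewer than $\log(1/u_z^0)$ rounds play a string outside $K$;
2. every test $A_k\subseteq K$ satisfies $|A_k|\,I(|C\cap A_k|/|A_k|)\le\log(1/v_k^0)$, where $C$ is the set of all strings ever claimed.

*Proof.* The weight $u_z$ never decreases, and it doubles whenever a string outside $K$ is played. Lemma 5 gives the first assertion.

For the second, put $m=|A_k|$ and $\lambda=\log(1/v_k^0)$. Let $d$ be the largest integer in $[0,m/2]$ with $mI(d/m)>\lambda$. If there is none, the assertion holds automatically, and we set $\eta_k=0$. Otherwise set $\eta_k=1-2d/m$.

Suppose $A_k\subseteq K$, and let $c=|C\cap A_k|$. Each string of $A_k$ is either claimed exactly once or shown while unclaimed, and not both. So once all of $A_k$ has been shown,
$$v_k=v_k^0(1-\eta_k)^c(1+\eta_k)^{m-c}.$$
If $c\le d$, then, with the convention $0^0=1$,
$$v_k\ge v_k^0\Big(\frac{2d}m\Big)^d\Big(\frac{2(m-d)}m\Big)^{m-d}=v_k^0\,2^{mI(d/m)}>1.$$
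This contradicts Lemma 5. Hence $c>d$, and $mI(c/m)\le\lambda$ by the choice of $d$. ∎

**Proof of Theorem 2(a).** Run version F with $u_i^0=2^{-M(i)-1}$, and output the string played. By Lemma 6 there are fewer than $M(z)+1$ mistakes. The breadth bound follows because $C\subseteq D$ and $I$ is nonincreasing. ∎

### 3.2 Using only membership queries

Version F minimizes over an infinite set. Version P avoids this step, but it needs something to output when it passes. For that we use the algorithm of [KM], modified to avoid a given finite set.

**Lemma 7 (essentially [KM]).** There is a membership algorithm that, given $t$, $S_{t-1}$ and a finite set $F\supseteq S_{t-1}$, returns a string outside $F$. On each enumeration of $K$, for all sufficiently large $t$, the returned string lies in $K$ whatever $F$ is.

*Proof.* Let $J=\{i\le t:S_{t-1}\subseteq L_i\}$. If $J$ is empty, return $\min(\mathbb N\setminus F)$.

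Otherwise write $[m]=\{1,\dots,m\}$. For $m=1,2,\dots$, let $n(m)$ be the largest $i\in J$ such that $L_i\cap[m]\subseteq L_j$ for all $j\in J$ with $j<i$. The index $\min J$ always qualifies. Stop at the first $m$ for which $(L_{n(m)}\cap[m])\setminus F$ is nonempty, and return its least element.

The sequence $n(m)$ is nonincreasing, hence eventually constant. Every language is infinite, so the search stops.

For large $t$ we have $z\in J$, and every $j\in J$ with $j<z$ satisfies $K\subseteq L_j$. Then $n(m)\ge z$ for all $m$, and therefore $L_{n(m)}\cap[m]\subseteq K$. ∎

A *fallback* is the string returned by Lemma 7 when $F$ consists of all previous examples and outputs.

**Proof of Theorem 1.** Run version P on the sequence of distinct examples, with $u_i^0=\pi_i/2$ and $\delta=1/2$. The process moves at the start and after each new example. When it claims a string that has not been output before, output that string. In every other round, output a fallback.

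All outputs are unseen and distinct, and $C\subseteq D$. Lemma 6 gives (1), and shows that only finitely many claims are wrong. By Lemma 7, only finitely many fallbacks are wrong.

It remains to check effectiveness. We can compute $N_t$ because the initial weights have a known total. We can compute $\eta_k$ because $2^{mI(d/m)}$ is rational. Any current weight is a rational number computable from the history by finitely many membership queries. Finally, each move is chosen from an explicit finite list. ∎

## 4. Windows: proof of Theorem 3

**Part (a).** Let the orders be $\sigma_1,\sigma_2,\dots$. Use the tests $L_i^{\sigma_j}[s,\ell]$ with weights $\pi_i\pi_j\pi_s\pi_\ell$.

Fix $i=z$ and $j$. Uniformly over $s\le f(\ell)$,
$$\log\frac1{\pi_z\pi_j\pi_s\pi_\ell}\le(\gamma+o(1))\ell.$$
So the generated fraction $\theta$ of each such window satisfies $I(\theta)\le\gamma+o(1)$. The claim follows because $I$ is continuous and strictly decreasing on $[0,\frac12]$.

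**Part (b).** *The collection.* Partition ℕ into consecutive intervals $Q_1,Q_2,\dots$. The interval $Q_\ell$ consists of $R_\ell=\lfloor2^{\gamma\ell}/\ell^2\rfloor$ *rows*, each an interval of length $\ell$. Finitely many $Q_\ell$ may be empty. *Column* $c$ of $Q_\ell$ consists of the $c$-th element of each row.

The intervals $Q_1,\dots,Q_\ell$ have total length at most $\sum_{l\le\ell}2^{\gamma l}/l=O(2^{\gamma\ell}/\ell)$. So for large $\ell$, every row of $Q_\ell$ starts at a position at most $f(\ell)$.

The collection consists of ℕ, followed in lexicographic order by the languages
$$L_{\ell,c}=\mathbb N\setminus(\text{columns }c+1,\dots,\ell\text{ of }Q_\ell),\qquad0\le c<\ell.$$
The index of $L_{\ell,c}$ is $O(\ell^2)$. A generator with a polynomial mistake bound therefore makes at most $M_\ell=\ell^{O(1)}$ mistakes on each $L_{\ell,c}$.

*The adversary.* The target is ℕ. The adversary reveals $Q_1,Q_2,\dots$ in turn, and reveals each $Q_\ell$ column by column.

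Consider the moment when it is about to show its first example from column $c$ of $Q_\ell$. All earlier examples lie in $L_{\ell,c-1}$, so they can be extended to an enumeration of that language. Every output in column $c$ would be a mistake for that language. Hence at most $M_\ell$ strings of column $c$ have been output so far.

Each row has a counter, initially zero. At the moment just described, the adversary pairs up rows with equal counters, leaving at most one row unpaired for each counter value. It discards every pair in which a column-$c$ string has already been output. At most $M_\ell$ pairs are discarded, and the rest are called *open*.

While open pairs remain, the adversary plays as follows.

- If the generator has just output the column-$c$ string of one row of an open pair, it shows the column-$c$ string of the other row.
- Otherwise it shows a column-$c$ string from any open pair.

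It then closes that pair and increments the counter of the row it used. When no open pair remains, it shows the rest of the column.

After each adversary move, no column-$c$ string of an open pair has been output. So each increment corresponds to a string that is shown without having been output. Such a string never enters $D$.

*Counting.* Let $Z_c(j)$ be the number of rows whose counter is at least $j$ after column $c$. Before column $c$, exactly $Z_{c-1}(j-1)-Z_{c-1}(j)$ rows have counter $j-1$. One row in each undiscarded pair of these is incremented. Thus, for every integer $j$,
$$Z_c(j)\ge\tfrac12\big(Z_{c-1}(j)+Z_{c-1}(j-1)\big)-(M_\ell+1).$$
Induction on $c$ gives
$$Z_\ell(j)\ge R_\ell\Pr[\mathrm{Bin}(\ell,\tfrac12)\ge j]-\ell(M_\ell+1).$$

Fix $\theta\in(\theta(\gamma),\frac12)$ and take $j=\ell-\lfloor\theta\ell\rfloor$. The first term is at least
$$R_\ell\,2^{-\ell}\binom{\ell}{\lfloor\theta\ell\rfloor}=2^{(\gamma-I(\theta)-o(1))\ell}.$$
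This grows exponentially, while the subtracted term grows polynomially. So for every large $\ell$, some row of $Q_\ell$ contains at most $\theta\ell$ strings of $D$. The adversary's strategy does not depend on $\theta$, so $d_f^\sigma\le\theta(\gamma)$. ∎

This loss is caused by the mistake bound alone. All the languages above are cofinite, so every non-repeating generator generates in the limit from them. A generator that answers each example with its partner in the pair $\{2j-1,2j\}$, when that partner is available, obtains at least $\ell/2-1$ strings of every interval of length $\ell$ in the target ℕ.

## 5. The randomized generator

### 5.1 The process

Give each string $x$ an independent random label
$$\psi_x=1-(1+1/n_x)^{-J_x},\qquad n_x=2^x,\quad J_x\text{ uniform on }\{1,\dots,n_x\}.$$
We have the identity $\frac1n\sum_{l=1}^j(1+1/n)^{-l}=1-(1+1/n)^{-j}$. It gives
$$\mathbb E\big[(1-\psi_x)\mathbf 1[\psi_x\le y]\big]\le y\qquad\text{for all }y\ge0.\tag{4}$$
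Taking $j=n$ in the identity and using $(1+1/n)^{n+1}\ge e$ gives
$$\mathbb E\psi_x=(1+1/n_x)^{-n_x}\le1/e+2^{-x}.\tag{5}$$

Use $\delta=1/2$, $u_i^0=\pi_i/2$ and $v_k^0=p_k/4$. The cutoff $N_t$, the reward $r$, the available moves and the tie-breaking rule are as in Section 3.1.

All expectations below are over the labels and coins, with the examples fixed. The weights will be updated using these expectations. Thus **the weights are deterministic functions of the examples**, although the claimed set is random.

In round $t$, put $n=2^t$ and $u_i^{(1)}=u_i$. Define *rules* $s=1,\dots,n$ in succession.

1. Let $q_s$ be the risk computed from the weights $u^{(s)}$.
2. Rule $s$ gives the claim of $x$ the score $r(x)\psi_x-q_s(x)$. Its default is defined using $q_s$. It selects a move of maximum score, and we call this score $V_s$.
3. Let $\mu_i^{(s)}$ be the probability that rule $s$, applied to the current random state, plays a string outside $L_i$. Set $u_i^{(s+1)}=u_i^{(s)}(1+\mu_i^{(s)}/n)$.

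The process applies just one of these rules, chosen uniformly and independently. After seeing $x_t$, it sets $u_i\leftarrow u_i^{(n+1)}\mathbf 1[x_t\in L_i]$. It updates $v_k$ as in (3), but now with
$$\alpha_k=\mathbb E\sum_{x\in A_k}\psi_x\mathbf 1[x\text{ is claimed in round }t],\qquad
\beta_k=\mathbf 1[x_t\in A_k]\;\mathbb E\big[(1-\psi_{x_t})\mathbf 1[x_t\notin C]\big].$$
Both numbers lie in $[0,1]$.

Only finitely many labels matter by round $t$. So in version P every expectation is a finite sum of rationals, computable with membership queries.

**Lemma 8.** In both versions, on any fixed sequence of distinct examples, $\Phi<1$ at all times.

*Proof.* Each weight is again multiplied by at most 3 per round. The indices above $N_t$ are therefore handled as in Lemma 5.

Write $x=x_t$. Let $E_s$ be the event that $x$ would be unclaimed after applying rule $s$ in round $t$. The weights of index at most $N_t$ increase in total by at most
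$$\frac1n\sum_{s=1}^n\Big(-\mathbb EV_s+r(x)\,\mathbb E[(1-\psi_x)\mathbf 1_{E_s}]\Big)-q_{n+1}(x),$$
where $q_{n+1}$ is the risk computed from $u^{(n+1)}$. Since $q_{n+1}\ge q_s$, it suffices to prove that for each $s$,
$$r(x)\,\mathbb E[(1-\psi_x)\mathbf 1_{E_s}]\le\mathbb EV_s+q_s(x).\tag{6}$$

If $r(x)=0$, this follows from (2). Suppose $r(x)>0$. Condition on the earlier rule choices and on all labels except $\psi_x$.

Consider a *shadow run* with the same examples, labels, rule choices and score functions, in which claiming $x$ is forbidden. Let $C'$ be its claimed set. Let $V'$ be its winning score under rule $s$ in round $t$. This score does not depend on $\psi_x$.

We claim that $C\subseteq C'\cup\{x\}$ at all times. If this holds before a round, then every move available in the shadow run is available in the real run, with the same score. Suppose the real run claims some $y\notin C'\cup\{x\}$. This claim is available in the shadow run, and it is the preferred move in a larger set of options. So the shadow run claims $y$ too, which proves the claim by induction.

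It follows that $V_s\ge V'$ for every value of $\psi_x$. Put $w=V'+q_s(x)$. By (2), $w\ge0$.

On the event $E_s$ the real run never claims $x$, so the two runs coincide. Also, the claim of $x$ was available in round $t$. Hence $r(x)\psi_x-q_s(x)\le V'$, that is, $\psi_x\le w/r(x)$. By (4),
$$r(x)\,\mathbb E_{\psi_x}[(1-\psi_x)\mathbf 1_{E_s}]\le w\le\mathbb E_{\psi_x}V_s+q_s(x).$$
Averaging over the conditioning proves (6). ∎

### 5.2 Proof of Theorem 4(a)

Run version F and output the string played.

*Mistakes.* The probability of a mistake in round $t$ is $\frac1n\sum_s\mu_z^{(s)}$. Since $\ln(1+y)\ge y-y^2/2$ for $y\ge0$, the quantity $\ln u_z$ increases in this round by at least that probability minus $2^{-t-1}$. By Lemma 8, the expected number of mistakes is at most
$$\ln(2/\pi_z)+\tfrac12\le\ln z+2\ln(\log z+2)+2.$$

*Breadth.* Put $m=|A_k|$ and $\lambda=\lceil\log(4/p_k)\rceil$, so that $\lambda\ge\ln(1/v_k^0)$. Choose
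$$\eta=\eta_k=1\Big/\Big\lceil1+\sqrt{m/\lambda}\Big\rceil\le\tfrac12.$$

Consider a time when all of $A_k$ has been shown. Let $\bar\alpha$ and $\bar\beta$ be the sums of $\alpha_k$ and $\beta_k$ up to that time. Then
$$\bar\alpha=\sum_{x\in A_k}\mathbb E\big[\psi_x\mathbf 1[x\in C]\big],\qquad\bar\beta=\sum_{x\in A_k}\mathbb E\big[(1-\psi_x)\mathbf 1[x\notin C]\big].$$
Hence $\bar\alpha+\bar\beta\le m$. By (5),
$$\bar\beta-\bar\alpha=\mathbb E|A_k\setminus C|-\sum_{x\in A_k}\mathbb E\psi_x\ge\mathbb E|A_k\setminus C|-m/e-1.$$

We have $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$. So Lemma 8 gives $\lambda\ge\eta(\bar\beta-\bar\alpha)-\eta^2m$. Therefore
$$\mathbb E|A_k\setminus C|\le m/e+1+\lambda/\eta+\eta m\le m/e+1+2\sqrt{m\lambda}+2\lambda.$$
When $\lambda\le m$, this yields
$$\mathbb E|C\cap A_k|\ge(1-1/e)m-5\sqrt{m\lambda}.\tag{7}$$
When $\lambda>m$, inequality (7) is trivial. Since $C\subseteq D$, the proof is complete. ∎

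The proof of (7) applies to both versions, and to any finite sequence of distinct examples that contains $A_k$. We use this next.

### 5.3 Proof of Theorem 4(b)

We obtain concentration by running independent copies of version P on disjoint finite sets.

*Cells.* Let $w^0$ be the natural listing of ℕ. Let $w^1,w^2,\dots$ be the listings of all the languages in all the given orders.

Build a master list as follows. At step $2^g(2n-1)$, append the $n$-th term of $w^g$ unless it is already present. Every string appears in the master list. The first $n$ terms of $w^g$ lie among its first $2^{g+1}n$ entries.

Cut the master list into consecutive blocks $B_b$ of size $b^3$. Split $B_b$ into at most $b$ *cells*, according to membership in $L_1,\dots,L_{\lfloor\log b\rfloor}$. The cell of any string can be computed with membership queries.

*The algorithm.* Let $A_{g,n}$ be the set of the first $n$ terms of $w^g$, with weight $\pi_{g+1}\pi_n$. For each cell $Z$, run an independent copy of version P with tests $A_{g,n}\cap Z$. Empty tests get rate zero. The copy is fed only the examples in $Z$, and it can claim only strings in $Z$.

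The first move of each copy is simulated but not output. When an example in $Z$ arrives, feed it to that copy and request the copy's next move. If the move claims a string not previously output, output it. In all other rounds, output a fallback.

All outputs are unseen and distinct. Every claimed string lies in $D$, with at most one exception per cell.

*Validity.* A claim is output only after an example from the same cell has been seen. If $\lfloor\log b\rfloor\ge z$, then a cell of $B_b$ that contains an example is contained in $K$. The earlier blocks contain finitely many strings. Together with Lemma 7, this gives finitely many mistakes for every outcome of the coins.

*Density.* Fix $g$ such that $w^g$ lists $K$, and let $A=A_{g,n}$. Implied constants may depend on $g$. The set $A$ lies in the first $O(n^{1/4})$ blocks. So it meets $O(n^{1/2})$ cells, each of size $O(n^{3/4})$.

Let $m_Z=|A\cap Z|$, and let $X_Z\in[0,m_Z]$ be the number of claimed strings in $A\cap Z$. The variables $X_Z$ are independent because the enumeration is fixed. By (7) and the Cauchy–Schwarz inequality,
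$$\sum_Z\mathbb EX_Z\ge(1-1/e)n-O\big(n^{3/4}\sqrt{\log n}\big).$$

Also $\sum_Zm_Z^2=O(n^{7/4})$. By Hoeffding's inequality, $\sum_ZX_Z$ falls more than $n^{15/16}$ below its mean with probability $\exp(-\Omega(n^{1/8}))$. These probabilities are summable in $n$. The unreported first moves cost only $O(n^{1/2})$ strings.

By the Borel–Cantelli lemma, almost surely $|D\cap A_{g,n}|\ge(1-1/e)n-o(n)$. Intersecting these events over the countably many $g$ finishes the proof. ∎

## 6. The remaining lower bounds

**Proof of Theorem 2(b).** We use an unbalanced form of the tree construction in [KPR].

Choose finitely many indices whose weights $2^{-M(i)-1}$ sum to at least 1, and add these weights in nonincreasing order. Each partial sum is a multiple of the next weight, so some partial sum equals exactly 1. By Kraft's theorem, there is a full binary tree whose leaves are the indices in that partial sum, with leaf $i$ at depth $M(i)+1$.

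Assign distinct strings to the non-root nodes. Let $L_i$ consist of the strings on the path to leaf $i$, together with a private infinite set. The other languages are arbitrary.

The adversary walks down from the root, showing the strings on its path. At each internal node, the generator's unseen output belongs to languages below at most one child. The adversary moves to a child below which no language contains the output. When it reaches leaf $i$, the generator has made $M(i)+1$ mistakes on $L_i$. ∎

**Proof of Theorem 4(c).** *Mistakes.* For $i\le N$, let $L_i$ be $[N]\setminus\{i\}$ together with a private infinite set. Choose $z\in[N]$ uniformly, and begin by showing $[N]\setminus\{z\}$ in uniformly random order.

When $j\ge2$ strings of $[N]$ are unseen, $z$ is uniform among them. Outputting one of them is a mistake with probability $1/j$. Any other output is a mistake with probability at least $1-1/j\ge1/j$. So some target of index at most $N$, with some fixed enumeration, forces at least $\sum_{j=2}^N1/j\ge\ln N-1$ expected mistakes.

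*Breadth.* This is the bound of [KVV], as used in [CLSWZ]. Show a test $A\subseteq K$ of size $m$ first, in uniformly random order. For $s\le t\le m$ we have $\Pr[a_s=x_t]\le1/(m-s+1)$. Hence
$$\mathbb E|D\cap A|\le\sum_{t=1}^m\min\Big(1,\sum_{s\le t}\frac1{m-s+1}\Big)=(1-1/e+o(1))m.$$
Some fixed order satisfies the same bound. ∎

**Proposition 9.** Let $M$ be any function. No deterministic membership algorithm has mistake bound $M$ on all collections. Also, some collection admits no deterministic non-repeating generator with mistake bound $M$.

*Proof.* Fix $T>2\max(M(1),M(2))$. In both constructions, $L_i=L_2$ for $i>2$.

The first statement adapts an argument of Charikar and Pabbaraju [CP]. In round $t$, answer queries according to
$$L_1=\text{evens}\cup S_{t-1},\qquad L_2=\text{odds}\cup S_{t-1}.$$
Then choose $x_t$ larger than every string queried, output or shown so far. Earlier answers remain correct, so the algorithm always faces a valid instance and must halt. Fix the two languages after $T$ rounds. Each of the $T$ outputs lies in exactly one of them, so one of them suffers at least $T/2$ mistakes.

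For the second statement, let $|L_1\cap L_2|=2T$. The adversary shows the intersection first, preferring strings not yet output. In these $2T$ rounds, a non-repeating generator outputs at most $T$ strings of the intersection. Each of its other outputs is a mistake for at least one of the two languages. So one of them again suffers at least $T/2$ mistakes. ∎

## References

- [AGKM] G. Aggarwal, G. Goel, C. Karande, A. Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. SODA 2011.
- [AKSS] N. Alon, M. Krivelevich, J. Spencer, T. Szabó. Discrepancy games. *Electron. J. Combin.* 12, 2005.
- [CLSWZ] Z. Cai, S. Li, Y. Shen, K. Wang, P. Zhang. Dense language generation made simple: deterministic, randomized, and multi-order algorithms. arXiv:2608.01320.
- [CP] M. Charikar, C. Pabbaraju. Exploring facets of language generation in the limit. COLT 2025.
- [DJK] N. Devanur, K. Jain, R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
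- [ER] P. Erdős, A. Rényi. On a new law of large numbers. *J. Analyse Math.* 23, 1970.
- [ES] P. Erdős, J. Selfridge. On a combinatorial game. *J. Combin. Theory Ser. A* 14, 1973.
- [KM] J. Kleinberg, S. Mullainathan. Language generation in the limit. NeurIPS 2024; arXiv:2404.06757.
- [KPR] J. Kleinberg, C. Peale, O. Reingold. Mistake-bounded language generation. arXiv:2605.10809.
- [KVV] R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
- [KW1] J. Kleinberg, F. Wei. Density measures for language generation. FOCS 2025.
- [KW2] J. Kleinberg, F. Wei. Language generation and identification from partial enumeration: tight density bounds and topological characterizations. STOC 2026.
- [KW3] J. Kleinberg, F. Wei. Validity, sparse holes, and breadth in language generation: Banach density, topology, and geometry. arXiv:2604.02385.
- [KW4] J. Kleinberg, F. Wei. Characterizing local breadth in language generation. arXiv:2611.14887.
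- [LRT] J. Li, V. Raman, A. Tewari. No-regret language generation. arXiv:2610.23641.
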